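# Weak\*-closable multipliers are local Schur multipliers, and a Lusin theorem for operator Lipschitz functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shulman, Todorov and Turowska characterised weak\*-closable multipliers as quotients of local Schur multipliers and asked whether the denominator can be removed. We prove that it can, with a sharp quantitative estimate, and extend the result to all weak\*-densely defined masa-bimodule maps. We then answer their questions on divided differences and on commutators with normal operators. For Lebesgue measure, the divided difference of $f$ is weak\*-closable exactly when $f$ satisfies a Dini condition almost everywhere. Equivalently, $f$ agrees with operator Lipschitz functions off sets of arbitrarily small measure.

## 1. Introduction

Let $(X,\mu)$ and $(Y,\nu)$ be standard $\sigma$-finite measure spaces, and let $\mathcal B=\mathcal B(L^2(\mu),L^2(\nu))$. For $k\in L^2(X\times Y)$ put $I_k\xi(y)=\int k(x,y)\xi(x)\,d\mu(x)$. A measurable function $\varphi$ on $X\times Y$ defines the map
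$$S_\varphi I_k=I_{\varphi k},\qquad k\in D(\varphi)=\{k\in L^2:\varphi k\in L^2\}.$$
Passing to equivalent measures changes $S_\varphi$ only by a unitary equivalence, so we take $\mu,\nu$ to be probability measures. The function $\varphi$ is called:

- a *Schur multiplier* if $S_\varphi$ is bounded in the operator norm;
- a *local Schur multiplier* if, for each $\varepsilon>0$, it is a Schur multiplier on some $X'\times Y'$ with $\mu(X\setminus X'),\nu(Y\setminus Y')<\varepsilon$;
- *w\*-closable* if the weak\* closure of the graph of $S_\varphi$ in $\mathcal B\oplus\mathcal B$ is a graph.

For $a,b\in\ell^2$ write $a\cdot b=\sum a_ib_i$, and let $|a|$ be the norm.

### Previous results

Peller [P1] proved that Schur multipliers are the functions $a(x)\cdot b(y)$ with $a,b$ bounded and measurable. Shulman, Todorov and Turowska proved that local Schur multipliers are the functions of this form with $a,b$ merely measurable [STT, Theorem 3.6]. Their main theorem [STT, Theorem 4.4] is the following.

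> $\varphi$ is w\*-closable if and only if $\varphi=t/s$, where $s,t$ have the form $a(x)\cdot b(y)$ and the zero set of $s$ is marginally null.

Here a set is marginally null if it lies in $(X_0\times Y)\cup(X\times Y_0)$ with $X_0,Y_0$ null.

Their Problem 1, described as the most important question left unanswered, asks whether every w\*-closable multiplier is a local Schur multiplier. This was proved for kernels of Toeplitz type, on abelian groups in [STT, Theorem 7.8] and on second countable locally compact groups in [STT2, §7]. Positive local multipliers were studied in [StTT]. To my knowledge the general problem has remained open, as have Problems 3 and 5 of [STT], recalled below.

### New results

For $\lambda>0$ define
$$\Omega_\varphi(\lambda)=\sup\Big\{\Big|\iint\varphi k\,d\mu\,d\nu\Big| : k\in D(\varphi),\ \|I_k\|\le 1/\lambda,\ \|I_{\varphi k}\|\le1\Big\}.$$

**Theorem 1.** *For every measurable $\varphi$ and every $\lambda>0$ there are sets $X',Y'$ with*
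$$\mu(X\setminus X')\le\Omega_\varphi(\lambda),\qquad \nu(Y\setminus Y')\le\Omega_\varphi(\lambda),\tag{1}$$
*such that $\varphi$ is a Schur multiplier of norm at most $\lambda$ on $X'\times Y'$. Moreover, the following are equivalent.*

1. *$\varphi$ is w\*-closable.*
2. *If $k_n\in D(\varphi)$, $\|I_{k_n}\|\to0$ and $I_{\varphi k_n}\to B$ in the weak operator topology, then $B=0$.*
3. *$\Omega_\varphi(\lambda)\to0$ as $\lambda\to\infty$.*
4. *$\varphi$ is a local Schur multiplier; equivalently, $\varphi(x,y)=a(x)\cdot b(y)$ a.e. for measurable $\ell^2$-valued $a,b$.*

This solves Problem 1. In particular, the singular sets $\kappa_\varphi$ and $\kappa_\varphi^{w^*}$ of [STT] always coincide.

The map need not be given by a function in advance. Write $M_u$ for multiplication by $u$, and $P(E)=M_{\chi_E}$. For a local Schur multiplier $\varphi$, choose increasing sets $X_n,Y_n$ with conull unions such that each $\varphi_n=\varphi\chi_{X_n\times Y_n}$ is a Schur multiplier. Extend $S_{\varphi_n}$ weak\*-continuously to $\mathcal B$, and let $\widetilde S_\varphi$ be the map with graph
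$$\{(T,B)\in\mathcal B\oplus\mathcal B: P(Y_n)BP(X_n)=S_{\varphi_n}(T)\text{ for all }n\}.$$
This graph is weak\* closed and does not depend on the choice of $X_n,Y_n$.

**Theorem 2.** *Let $\mathcal D\subseteq\mathcal B$ be a weak\*-dense bimodule over $L^\infty(\nu)$ and $L^\infty(\mu)$, and let $\Phi:\mathcal D\to\mathcal B$ be a linear bimodule map. Then $\Phi$ is w\*-closable if and only if it is a restriction of $\widetilde S_\varphi$ for some local Schur multiplier $\varphi$. In that case $\varphi$ is unique and the weak\* closure of $\Phi$ is $\widetilde S_\varphi$.*

This is an unbounded version of the Haagerup–Smith description of weak\*-continuous masa-bimodule maps [Sm].

Put $\check f(z,w)=(f(z)-f(w))/(z-w)$. Problem 3 of [STT] asks for which $f$ on $\mathbb R$ this kernel is w\*-closable. Problem 5 asks for which continuous $f$ and normal $N$ the map $[N,T]\mapsto[f(N),T]$ is w\*-closable.

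A continuous $f$ is *commutator Lipschitz* on a closed set $K\subseteq\mathbb C$ if $\|[f(N),T]\|\le C\|[N,T]\|$ for all bounded $T$ and all bounded normal $N$ with spectrum in $K$. For $K\subseteq\mathbb R$ this is equivalent to being *operator Lipschitz*: $\|f(A)-f(B)\|\le C\|A-B\|$ for self-adjoint $A,B$ with spectra in $K$ [AP2, Theorem 5.1].

**Theorem 3.** *Let $N$ be a bounded normal operator on a separable Hilbert space, $\mu$ a finite scalar spectral measure for $N$, and $f\in C(\operatorname{sp}N)$. The following are equivalent.*

1. *The map $[N,T]\mapsto[f(N),T]$ is w\*-closable.*
2. *$\check f$ is w\*-closable with respect to the non-atomic part $\mu_c$ of $\mu$.*
3. *For each $\varepsilon>0$, $f$ is commutator Lipschitz on a compact $K\subseteq\operatorname{sp}N$ with $\mu(\mathbb C\setminus K)<\varepsilon$.*

For many measures there is an explicit criterion. Let $\mu$ be a finite Borel measure on $\mathbb C$ such that, for some fixed $d\in(0,2)$,
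$$0<\liminf_{r\to0}\frac{\mu(B(z,r))}{r^d}\le\limsup_{r\to0}\frac{\mu(B(z,r))}{r^d}<\infty\quad\text{for }\mu\text{-a.e. }z.\tag{D}$$
All balls are closed. Condition (D) holds for finite measures that are absolutely continuous with respect to length on the line or the circle, or to Hausdorff measure on an Ahlfors regular set of dimension $d\in(0,2)$.

For a Borel function $f$ and $0<\delta<1$, let $\beta_\delta(z,r)$ be the infimum of those $s>0$ for which some $\ell(w)=\alpha_0+\alpha_1w$ satisfies
$$\mu\{w\in B(z,r):|f(w)-\ell(w)|>sr\}\le\delta\,\mu(B(z,r)).$$
This quantity is finite. It is Borel in $z$, since rational parameters suffice.

**Theorem 4.** *Assume (D), and let $f:\mathbb C\to\mathbb C$ be Borel. The following are equivalent.*

**(a)** *$\check f$ is w\*-closable with respect to $\mu$.*

**(b)** *For every $\delta\in(0,1)$, $\ \sum_{k\ge0}\beta_\delta(z,2^{-k})<\infty$ for $\mu$-a.e. $z$.*

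**(c)** *For each $\varepsilon>0$ there are a compact $K$ with $\mu(\mathbb C\setminus K)<\varepsilon$ and a finite complex measure $\sigma$ on $\mathbb C\setminus K$ such that*
$$\sup_{z\in K}\int\frac{d|\sigma|(\zeta)}{|\zeta-z|^2}<\infty,\qquad f(z)=\int\frac{d\sigma(\zeta)}{\zeta-z}\quad(z\in K).$$

*If $\mu$ is carried by $\mathbb R$, they are also equivalent to:*

**(d)** *For each $\varepsilon>0$ there is an operator Lipschitz $g$ on $\mathbb R$ with $\mu\{f\ne g\}<\varepsilon$.*

*If $\mu$ is absolutely continuous on $\mathbb R$, they are also equivalent to:*

**(e)** *For each $\varepsilon>0$ there is $g$ in the Besov space $B^1_{1,1}(\mathbb R)$ with $\mu\{f\ne g\}<\varepsilon$.*

The representation in (c) is Aleksandrov's *sufficient* condition for commutator Lipschitzness [AP1, §3.8], which extends a condition of Arazy, Barton and Friedman. Local membership in $B^1_{1,1}$ is Peller's *necessary* condition for operator Lipschitzness [P1]. Theorem 4 shows that the gap between them disappears off sets of small measure.

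**Corollary 5.** *A residual set of functions in $C^1[0,1]$ are not operator Lipschitz on any compact set of positive Lebesgue measure.*

This strengthens [STT, Theorem 6.7], which gives a $C^1$ function that is operator Lipschitz on no interval.

**Sources of the methods.** The tensor-power expansion in §2 is familiar from complete Pick kernels. In §4, testing against almost orthogonal bumps follows the idea of Rochberg and Semmes [RS], and the gluing is a Whitney-type pseudoanalytic extension in the sense of Dyn'kin [D]. The numbers $\beta_\delta$ combine Dorronsoro's affine approximation numbers with the John–Strömberg local oscillation.

## 2. Proofs of Theorems 1 and 2

Let $\Gamma\subseteq L^2(X\times Y)$ be the space of trace-class kernels, with the trace norm $\|\cdot\|_1$. It is the dual of the compact operators $\mathcal K$ and the predual of $\mathcal B$, under the pairing that extends $\langle I_k,h\rangle=\iint kh$.

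We have $\|a\cdot b\|_1\le\|a\|_{L^2}\|b\|_{L^2}$. By the Schmidt decomposition, each $h\in\Gamma$ can be written as
$$h(x,y)=a(x)\cdot b(y),\qquad\int|a|^2d\mu=\int|b|^2d\nu=\|h\|_1.\tag{2}$$
If $\psi=a\cdot b$ with $a,b$ bounded, then $S_\psi(T)=\sum M_{b_i}TM_{a_i}$. This map is weak\*-continuous on $\mathcal B$ and has norm at most $\sup|a|\sup|b|$.

### Proof of Theorem 1

Consider the subspace $\{(\lambda I_k,I_{\varphi k}):k\in D(\varphi)\}$ of $\mathcal K\oplus_\infty\mathcal K$. On it, the functional $(\lambda I_k,I_{\varphi k})\mapsto\iint\varphi k$ has norm $\Omega_\varphi(\lambda)\le1$. By the Hahn–Banach theorem there are $g,h\in\Gamma$ with $\|g\|_1+\|h\|_1=\Omega_\varphi(\lambda)$ and
$$\iint\varphi k=\lambda\iint gk+\iint h\varphi k\qquad(k\in D(\varphi)).$$
Testing on indicators of subsets of $\{|\varphi|\le n\}$ gives
$$(1-h)\varphi=\lambda g\quad\text{a.e.}$$

Write $h=a\cdot b$ and $g=a'\cdot b'$ as in (2), and set
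$$X'=\{|a|^2+|a'|^2<1\},\qquad Y'=\{|b|^2+|b'|^2<1\}.$$
Chebyshev's inequality gives (1). On $X'\times Y'$ we have $|h|<1$, so almost everywhere there
$$\varphi=\lambda\sum_{n\ge0}gh^n=\lambda\Big(\bigoplus_{n\ge0}a'(x)\otimes a(x)^{\otimes n}\Big)\cdot\Big(\bigoplus_{n\ge0}b'(y)\otimes b(y)^{\otimes n}\Big).$$
The first vector has squared norm $|a'|^2/(1-|a|^2)<1$, and similarly for the second. This proves the quantitative assertion, and hence 3 ⇒ 4.

*1 ⇒ 2.* A sequence converging in the weak operator topology is bounded, so it converges weak\*.

*2 ⇒ 3.* The function $\Omega_\varphi$ is non-increasing. If it does not tend to $0$, there are $\eta>0$ and $k_n\in D(\varphi)$ with
$$\|I_{k_n}\|\le1/n,\qquad\|I_{\varphi k_n}\|\le1,\qquad|(I_{\varphi k_n}1,1)|\ge\eta.$$
By separability, a subsequence of $I_{\varphi k_n}$ has a weak operator limit $B$. Then $|(B1,1)|\ge\eta$, contradicting 2.

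*4 ⇒ 1.* The map $S_\varphi$ is a restriction of the weak\*-closed map $\widetilde S_\varphi$. ∎

**Sharpness.** The constant $1$ in (1) is optimal. Take $\varphi=2\lambda\chi_{E\times F}$ with $\mu(E)=\nu(F)=s>0$. Then $\Omega_\varphi(\lambda)\le s$. Any rectangle on which the multiplier norm is at most $\lambda$ must omit almost all of $E$ or almost all of $F$.

### Proof of Theorem 2

Restrictions of $\widetilde S_\varphi$ are w\*-closable. Conversely, let $\Phi$ be w\*-closable and put
$$G=\{(s,t)\in\Gamma\oplus\Gamma:\langle\Phi(T),s\rangle=\langle T,t\rangle\text{ for all }T\in\mathcal D\}.$$
If $B\in\mathcal B$ annihilates all first coordinates of $G$, the bipolar theorem puts $(0,B)$ in the weak\* closure of the graph of $\Phi$. Hence $B=0$, and the first coordinates are norm dense in $\Gamma$.

The space $G$ is closed and invariant under multiplication by $u(x)v(y)$ for bounded $u,v$. It is therefore invariant under every Schur multiplier $\psi=a\cdot b$. Indeed, for $s\in\Gamma$ we have $\sum_{i\le n}a_ib_i\,s\to\psi s$ in $\Gamma$, by (2) and dominated convergence.

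Given $\varepsilon>0$, choose $(s,t)\in G$ with $\|1-s\|_1<\varepsilon/4$. Write $1-s=a\cdot b$ and $t=a'\cdot b'$ as in (2). For large $R$, the sets
$$X'=\{|a|\le\tfrac12,\ |a'|\le R\},\qquad Y'=\{|b|\le\tfrac12,\ |b'|\le R\}$$
have complements of measure less than $\varepsilon$. Let $\chi=\chi_{X'\times Y'}$. Both $\chi/s=\sum_n\chi(1-s)^n$ and $\psi=\chi t/s$ are Schur multipliers, so $(\chi,\psi)\in G$. Multiplying this pair by arbitrary $u(x)v(y)$ gives
$$P(Y')\Phi(T)P(X')=S_\psi(T)\qquad(T\in\mathcal D).\tag{3}$$

Take $\varepsilon=2^{-n}$ and pass to tail intersections. We obtain increasing sets $X_n,Y_n$ with conull unions, and Schur multipliers $\varphi_n$ supported on $X_n\times Y_n$ that satisfy (3). Since $\mathcal D$ is weak\* dense, (3) determines $\psi$. The $\varphi_n$ are therefore consistent. They define a local Schur multiplier $\varphi$ with $\Phi\subseteq\widetilde S_\varphi$, and $\varphi$ is unique for the same reason.

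Finally, let $(T,B)$ lie in the graph of $\widetilde S_\varphi$. Approximate $T$ weak\* by elements of $\mathcal D$ and compress. By (3), the closure of the graph of $\Phi$ contains $(P(Y_n)TP(X_n),P(Y_n)BP(X_n))$ for each $n$. Hence it contains $(T,B)$. ∎

## 3. Proof of Theorem 3

We use two standard observations.

**(F1)** Let $m$ be a finite non-atomic measure on a compact set $K$, let $f\in C(K)$, and let $M$ be multiplication by $z$ on $L^2(m)$. Every pair $(I_k,I_{\check fk})$ with $k\in D(\check f)$ is a norm limit of pairs $([M,T_n],[f(M),T_n])$. To see this, take $T_n$ with kernel $k(z,w)(w-z)^{-1}\chi_{\{|z-w|>1/n\}}$. In particular, if $f$ is commutator Lipschitz on $K$, then $\check f$ is a Schur multiplier for $m$.

**(F2)** Suppose that $a,b:K\to\ell^2$ are bounded Borel maps on a closed set $K$, and
$$f(z)-f(w)=(z-w)\,a(z)\cdot b(w)\qquad(z,w\in K).\tag{4}$$
Then for every bounded normal $N$ with spectrum in $K$,
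$$[f(N),T]=\sum_i a_i(N)[N,T]\,b_i(N).\tag{5}$$
For Hilbert–Schmidt $T$ this follows from the joint functional calculus of left and right multiplication by $N$. Both sides are weak\*-continuous in $T$, so it holds for all $T$. Thus $f$ is commutator Lipschitz on $K$.

Now (F1) gives 3 ⇒ 2. It also gives 1 ⇒ 2, because $N$ has a direct summand unitarily equivalent to multiplication by $z$ on $L^2(\mu_c)$.

Assume 2. By Theorem 1, $\check f=a\cdot b$ almost everywhere for $\mu_c\times\mu_c$. By Lusin's theorem, $a$ and $b$ are norm continuous on a compact $K_0$ with $\mu_c(\mathbb C\setminus K_0)<\varepsilon/2$. We may assume that $K_0$ is the support of $\mu_c|_{K_0}$. By continuity, (4) holds everywhere on $K_0\times K_0$.

Add finitely many atoms of $\mu$ to obtain a compact $K$ with $\mu(\mathbb C\setminus K)<\varepsilon$. Each new point is isolated in $K$, so it adds one bounded row and one bounded column to $\check f$. Hence (4) holds on $K$ after adding finitely many coordinates to $a$ and $b$. By (F2), this proves 3.

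Suppose that $[N,T_\alpha]\to0$ and $[f(N),T_\alpha]\to B$ weak\*. Let $P$ be the spectral projection of $K$. Applying (5) on the range of $P$ gives $PBP=0$. As $\varepsilon\to0$ these projections tend strongly to the identity, so $B=0$. This proves 1. ∎

## 4. Proof of Theorem 4

The main work is to prove (a) ⇒ (c) and (b) ⇒ (c). In each case we construct local polynomial approximations to $f$ with summable discrepancies, and then glue them into a Cauchy integral.

### 4.1. Preliminaries

Call compact sets $K\subseteq L$ a *regular pair* if $f|_L$ is continuous and, for $m=\mu|_L$ and some constants $0<c<C$,
$$\mu(B(z,r))\le Cr^d\quad(z\in L,\ r>0),\qquad m(B(z,r))\ge cr^d\quad(z\in K,\ 0<r\le1).\tag{6}$$
Then $m(B(z,r))\le C(2r)^d$ for every $z\in\mathbb C$.

Every Borel set $E$ contains a regular pair with $\mu(E\setminus K)$ arbitrarily small. First choose $L$, using the upper bound in (D) and Lusin's theorem. Then choose $K$, using the lower bound in (D) and the Besicovitch density theorem for $L$.

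Fix a regular pair with $\mu(K)>0$. Constants implicit in $\lesssim$ may depend on the pair, but not on scales or locations. All polynomials are polynomials in the complex variable.

**Lemma 6.** *If $E\subseteq B(z,r)$, $m(E)\ge\kappa r^d$ and $\deg p\le2$, then*
$$\sup_{B(z,Rr)}|p|^2\le C_{\kappa,R}\;r^{-d}\int_E|p|^2dm.$$

*Proof.* On a subset of $E$ of measure at least $m(E)/2$, the function $|p|^2$ is at most twice its mean over $E$. By the upper growth bound, this subset cannot be covered by two balls of radius $\kappa'r$ if $\kappa'$ is small. So it contains three points at mutual distances greater than $\kappa'r$. Apply Lagrange interpolation at these points. ∎

For $k\ge0$ choose a maximal subset $Z_k\subseteq K$ with mutual distances greater than $2^{-k}$. For an index $Q=(k,z)$ with $z\in Z_k$, put $r_Q=2^{-k}$ and $z_Q=z$. At each level the balls $B(z_Q,r_Q/2)$ are disjoint, so $\#Z_k\lesssim2^{kd}$.

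Let $\mathcal N(Q)$ consist of the indices $Q'$ with $r_{Q'}\in\{r_Q,r_Q/2\}$ and $|z_{Q'}-z_Q|\le6r_Q$. It contains $Q$. Each $Q'$ belongs to a bounded number of the sets $\mathcal N(Q)$.

**Lemma 7.** *Suppose that $u_Q$ is supported in $B(z_Q,7r_Q)$, with $|u_Q|\lesssim1$, $\operatorname{Lip}u_Q\lesssim r_Q^{-1}$ and $\int u_Q\,dm=0$. Then, for $a\in L^2(m;\ell^2)$,*
$$\sum_Q r_Q^{-d}\Big|\int u_Q\,a\,dm\Big|^2\lesssim\int|a|^2dm.$$

*Proof.* Put $e_Q=r_Q^{-d/2}u_Q$. If $r_R\le r_Q$, the cancellation of $u_R$ gives
$$|(e_Q,e_R)|\lesssim(r_R/r_Q)^{1+d/2}.$$
Fix $Q$ and $j\ge0$. By (6), the support of $u_Q$ meets $O(2^{jd})$ supports with $r_R=2^{-j}r_Q$, and $O(1)$ supports with $r_R=2^jr_Q$. Hence
$$\sum_R|(e_Q,e_R)|\,r_R^{d/2}\lesssim r_Q^{d/2}\sum_{j\ge0}2^{-j}.$$
By Schur's test the Gram matrix is bounded, so $(e_Q)$ satisfies Bessel's inequality up to a constant. Apply this to each coordinate of $a$. ∎

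### 4.2. Gluing

For a family of polynomials $p_Q$ define
$$\gamma_Q=r_Q^{-1}\max_{Q'\in\mathcal N(Q)}\ \max_{B(z_Q,3r_Q)}|p_Q-p_{Q'}|.$$

**Lemma 8.** *Suppose that*
$$\sum_Q\gamma_Qr_Q^d<\infty,\qquad \lim_{k\to\infty}\ \max_{r_Q=2^{-k}}\ \max_{B(z_Q,3r_Q)}|p_Q-f(z_Q)|=0.\tag{7}$$
*Then $f$ has a representation as in (c) on compact sets $K'\subseteq K$ with $\mu(K\setminus K')$ arbitrarily small.*

*Proof.* Let $U_k=\{\zeta:\operatorname{dist}(\zeta,K)<2^{-k}\}$. The balls $B(z_Q,2r_Q)$ of level $k$ cover $U_k$. Choose a Lipschitz partition of unity $(\theta_Q)_{r_Q=2^{-k}}$ on $U_k$, with $\theta_Q$ vanishing outside $B(z_Q,3r_Q)$ and $|\nabla\theta_Q|\lesssim2^k$. Set
$$F_k=\sum_{r_Q=2^{-k}}\theta_Qp_Q,\qquad E_k=\sum_{r_Q=2^{-k}}\gamma_Q\chi_{B(z_Q,3r_Q)}.$$
By (7) and continuity, $F_k\to f$ on $K$.

Given $\zeta\in U_k$, choose $Q$ of level $k$ with $\zeta\in B(z_Q,2r_Q)$. Every $Q'$ of level $k$ or $k+1$ with $\zeta\in B(z_{Q'},3r_{Q'})$ belongs to $\mathcal N(Q)$. Also $\bar\partial F_k=\sum_{Q'}(p_{Q'}-p_Q)\bar\partial\theta_{Q'}$, where the sum is over level $k$. Therefore
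$$|\bar\partial F_k|\lesssim E_k\ \text{ a.e. on }U_k,\qquad|F_{k+1}-F_k|\lesssim2^{-k}E_k\ \text{ on }U_{k+1}.\tag{8}$$

Choose Lipschitz cutoffs $0\le\eta_k\le1$, compactly supported in $U_k$ and equal to $1$ on $U_{k+1}$, with $|\nabla\eta_k|\lesssim2^k$. Define the compactly supported Lipschitz functions
$$G_n=\eta_0F_0+\sum_{k=1}^n\eta_k(F_k-F_{k-1}).$$
Then $G_n=F_n$ on $U_{n+1}$. For $1\le j\le n$, we have $G_n=F_{j-1}+\eta_j(F_j-F_{j-1})$ in a neighbourhood of $U_j\setminus U_{j+1}$.

Put $g=-\pi^{-1}\bar\partial G_j$ on $U_j\setminus U_{j+1}$ for $j\ge0$, and $g=0$ elsewhere. The function $g$ is bounded on $U_0\setminus U_1$. By (8),
$$|g|\lesssim E_{j-1}+E_j\quad\text{a.e. on }U_j\setminus U_{j+1},\quad j\ge1.\tag{9}$$

Now let
$$\Lambda_k(w)=\sum_{r_Q=2^{-k}}\frac{\gamma_Qr_Q^2}{(r_Q+|w-z_Q|)^2}.$$
Since $d<2$, summing over dyadic annuli gives $\int r^2(r+|w-z|)^{-2}dm(w)\lesssim r^d$. So by (7), $\sum_k\Lambda_k(w)<\infty$ for $\mu$-a.e. $w\in K$. Fix such a point $w$.

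If $r_Q\in\{2^{-j},2^{1-j}\}$ and $\zeta\in B(z_Q,3r_Q)\setminus U_{j+1}$, then $|\zeta-w|\ge r_Q/4$. Consequently $r_Q+|w-z_Q|\le17|\zeta-w|$. With $dA$ denoting area, (9) gives
$$\int\frac{|g(\zeta)|}{|\zeta-w|^2}\,dA(\zeta)\lesssim1+\sum_k\Lambda_k(w)<\infty.\tag{10}$$
As $g$ has bounded support, both $g$ and $g(\zeta)/(\zeta-w)$ are integrable.

The Cauchy–Pompeiu formula for $G_n$ reads
$$F_n(w)=\int_{\mathbb C\setminus U_{n+1}}\frac{g(\zeta)}{\zeta-w}\,dA-\frac1\pi\int_{U_{n+1}}\frac{\bar\partial F_n(\zeta)}{\zeta-w}\,dA.$$
By (8) and the boundedness of $K$, the modulus of the last integral is
$$\lesssim\sum_{r_Q=2^{-n}}\frac{\gamma_Qr_Q^2}{r_Q+|w-z_Q|}\lesssim\Lambda_n(w)\longrightarrow0.$$
Hence $f(w)=\int g(\zeta)(\zeta-w)^{-1}dA$. Take $\sigma=g\,dA$, and take $K'\subseteq K$ compact, of nearly full measure, with (10) uniformly bounded on $K'$. ∎

### 4.3. (a) ⇒ (c)

By Theorem 1, $\check f(z,w)=a(z)\cdot b(w)$ a.e. Choose a regular pair with $\mu(\mathbb C\setminus K)<\varepsilon$ and with $a,b$ bounded on $L$.

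For an index $Q$ write $r=r_Q$, $t(w)=(w-z_Q)/r$ and $\rho_Q=(1-|t|)_+$. Consider the Gram matrix of $1,t,t^2$ in $L^2(r^{-d}\rho_Q\,dm)$. By (6) and Lemma 6, this matrix and its inverse are bounded uniformly in $Q$. Multiplying the complex conjugates of the dual basis by $\rho_Q$, we obtain functions $v_{Q,0},v_{Q,1},v_{Q,2}$ supported in $B(z_Q,r)$ with
$$|v_{Q,j}|\lesssim1,\qquad\operatorname{Lip}v_{Q,j}\lesssim r^{-1},\qquad r^{-d}\int t^iv_{Q,j}\,dm=\delta_{ij}\quad(0\le i,j\le2).$$
Put
$$p_Q=\sum_{j=0}^2t^j\,r^{-d}\int fv_{Q,j}\,dm.$$
The map $f\mapsto p_Q$ reproduces polynomials of degree at most two. Since $f|_L$ is uniformly continuous, the second condition in (7) follows.

Choose $Q'\in\mathcal N(Q)$ and $\zeta\in B(z_Q,3r)$ attaining the maxima that define $\gamma_Q$. The formulas for $p_Q$ and $p_{Q'}$ give
$$p_Q(\zeta)-p_{Q'}(\zeta)=r^{-d}\int fu\,dm,$$
where $u$ is supported in $B(z_Q,7r)$, $|u|\lesssim1$ and $\operatorname{Lip}u\lesssim r^{-1}$. Thus $|\int fu\,dm|=\gamma_Qr^{d+1}$.

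Let $v=v_{Q,1}$. Both projections reproduce quadratics, so, with all integrals taken against $m$,
$$\int u=\int tu=\int t^2u=0,\qquad\int v=\int t^2v=0,\qquad\int tv=r^d.\tag{11}$$
Now integrate the identity
$$\big(t(z)+t(w)\big)\frac{f(z)-f(w)}{r}=\big(t(z)^2-t(w)^2\big)\check f(z,w)$$
against $u(z)v(w)\,dm(z)\,dm(w)$. By (11), only one of the four terms on the left survives, and we get
$$r^{d-1}\int fu=\Big(\int t^2u\,a\Big)\cdot\Big(\int v\,b\Big)-\Big(\int u\,a\Big)\cdot\Big(\int t^2v\,b\Big).$$
Therefore
$$\gamma_Qr^d\le r^{-d}\Big|\int t^2u\,a\Big|\Big|\int v\,b\Big|+r^{-d}\Big|\int u\,a\Big|\Big|\int t^2v\,b\Big|.$$

The purpose of this identity is that all four test functions $t^2u$, $v$, $u$, $t^2v$ have mean zero. As $Q$ varies, each of the four families satisfies the hypotheses of Lemma 7. By Cauchy–Schwarz,
$$\sum_Q\gamma_Qr_Q^d\lesssim\|a\|_{L^2(m)}\|b\|_{L^2(m)}<\infty.$$
Lemma 8 now gives (c).

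### 4.4. (b) ⇒ (c)

Choose a regular pair $K_0\subseteq L$ with constants $c,C$ and with $\mu(\mathbb C\setminus K_0)<\varepsilon$. Put $\delta=c/(4\cdot16^dC)$.

Choose a compact $K_1\subseteq K_0$ on which $\sum_{k\ge-3}\beta_\delta(\cdot,2^{-k})$ is bounded. By the density theorem, choose a compact $K\subseteq K_1$ and $c_1>0$ with $\mu(K_1\cap B(z,r))\ge c_1r^d$ for $z\in K$ and $r\le1$. We can do this keeping $\mu(\mathbb C\setminus K)<\varepsilon$. The pair $K\subseteq L$ is regular with the same constants $c,C$, and we use its indices $Q$.

Pick $z_Q^*\in K_1\cap B(z_Q,r_Q/2)$ at which $\beta_\delta(\cdot,8r_Q)$ is at most its $\mu$-mean over that set. Put $s_Q=\beta_\delta(z_Q^*,8r_Q)+r_Q$. The numbers $s_Q$ are bounded. Since the averaging sets of each level are disjoint,
$$\sum_Qs_Qr_Q^d\lesssim\int_{K_1}\sum_{k\ge-3}\beta_\delta(z,2^{-k})\,d\mu(z)+\sum_{k\ge0}2^{-k}<\infty.\tag{12}$$

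Choose $p_Q$ of degree at most one such that $|f-p_Q|\le8r_Qs_Q$ on $B(z_Q^*,8r_Q)$, outside a set of measure at most $\delta C(8r_Q)^d$.

Let $Q'\in\mathcal N(Q)$. The ball $B(z_{Q'},r_{Q'})$ lies in both $B(z_Q^*,8r_Q)$ and $B(z_{Q'}^*,8r_{Q'})$, and has $m$-measure at least $c(r_Q/2)^d$. By the choice of $\delta$, both approximations hold on a subset of it of $m$-measure at least $\frac12c(r_Q/2)^d$. Lemma 6 gives
$$\gamma_Q\lesssim\sum_{Q'\in\mathcal N(Q)}s_{Q'}.$$
With (12), this proves the first condition in (7).

Let $\omega$ be the modulus of continuity of $f|_L$. Taking $Q'=Q$ above, we have $|p_Q-f(z_Q)|\le8r_Qs_Q+\omega(r_Q)$ on a subset of $B(z_Q,r_Q)$ of $m$-measure $\gtrsim r_Q^d$. Lemma 6 gives the second condition in (7), and Lemma 8 gives (c).

### 4.5. (c) ⇒ (a) and (c) ⇒ (b)

On $K\times K$ we have $\check f(z,w)=\int(\zeta-z)^{-1}(\zeta-w)^{-1}d\sigma(\zeta)$. This is a bounded factorisation through $L^2(|\sigma|)$. So $\check f$ is a local Schur multiplier, which gives (a).

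For (b), shrink $K$ slightly so that $cr^d\le\mu(B(z,r))\le Cr^d$ for $z\in K$ and $r\le1$. Let $M$ be the supremum in (c). For $z\in K$, let $\ell$ be the first-order Taylor polynomial at $z$ of
$$w\mapsto\int_{|\zeta-z|\ge2r}\frac{d\sigma(\zeta)}{\zeta-w}.$$
For $w\in K\cap B(z,r)$ we then have $r^{-1}|f(w)-\ell(w)|\le V_r(z)+W_r(w)$, where
$$V_r(z)=2r\int_{|\zeta-z|\ge2r}\frac{d|\sigma|(\zeta)}{|\zeta-z|^3},\qquad W_r(w)=\frac1r\int_{|\zeta-w|<3r}\frac{d|\sigma|(\zeta)}{|\zeta-w|}.$$
Summing geometric series over $r=2^{-k}$ gives $\sum_rV_r\le2M$ and $\sum_rW_r\le6M$ on $K$.

Let $\overline W_r(z)=\mu(B(z,r))^{-1}\int_{K\cap B(z,r)}W_r\,d\mu$. By Fubini's theorem, $\int_K\overline W_r\,d\mu\le(C/c)\int_KW_r\,d\mu$. Thus $\sum_r\overline W_r<\infty$ a.e. on $K$.

At a density point $z$ of $K$ and for small $r$, we have $\mu(B(z,r)\setminus K)\le\frac\delta2\mu(B(z,r))$. Chebyshev's inequality then gives
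$$\beta_\delta(z,r)\le V_r(z)+2\overline W_r(z)/\delta.$$
So the series in (b) converges a.e. on $K$. Letting $\varepsilon\to0$ proves (b).

### 4.6. Conditions (d) and (e)

*(c) ⇒ (d).* We may assume $\emptyset\ne K\subseteq\mathbb R$. Fix a smooth $\chi$ equal to $0$ on $(-\infty,\frac12]$ and to $1$ on $[1,\infty)$. For $\zeta\notin K$ put $\rho=\rho(\zeta)=\operatorname{dist}(\zeta,K)$ and
$$h_\zeta(x)=\frac{\chi(|x-\zeta|^2/\rho^2)}{\zeta-x}\qquad(x\in\mathbb R).$$
Then $h_\zeta(x)=(\zeta-x)^{-1}$ on $K$, and $|h_\zeta(x)|\lesssim(\rho+|x-\zeta|)^{-1}$ on $\mathbb R$.

With $t=(x-\operatorname{Re}\zeta)/\rho$ and $s=\operatorname{Im}\zeta/\rho\in[-1,1]$, we have
$$h_\zeta(x)=\rho^{-1}H_s(t),\qquad H_s(t)=\frac{\chi(t^2+s^2)}{is-t}.$$
As a function of $q=(t-i)/(t+i)$, $H_s$ is smooth on the whole unit circle, uniformly in $s$. Hence $H_s(t)=\sum_{n\in\mathbb Z}c_n(s)q^n$ with $\sup_s\sum|n||c_n(s)|<\infty$.

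Now $q-q'=2i(t-t')/((t+i)(t'+i))$, and $(q^n-q'^n)/(q-q')$ is a sum of $|n|$ terms of the form $\pm q^jq'^l$. We obtain vectors $a_\zeta(x),b_\zeta(x)\in\ell^2$, jointly Borel in $(\zeta,x)$, with
$$h_\zeta(x)-h_\zeta(y)=(x-y)\,a_\zeta(x)\cdot b_\zeta(y),\qquad|a_\zeta(x)|,\ |b_\zeta(x)|\lesssim\frac1{\rho|t+i|}\lesssim\frac1{\rho+|x-\zeta|}.$$

Given $x\in\mathbb R$, let $z$ be a nearest point of $K$. Then $|x-z|\le|x-\zeta|+\rho$, so $|z-\zeta|\le2(\rho+|x-\zeta|)$. With $M$ the supremum in (c), it follows that
$$\sup_{x\in\mathbb R}\int\frac{d|\sigma|(\zeta)}{(\rho(\zeta)+|x-\zeta|)^2}\le4M.$$
Therefore $g=\int h_\zeta\,d\sigma(\zeta)$ is defined everywhere on $\mathbb R$ and equals $f$ on $K$. It satisfies (4) on $\mathbb R$, with bounded vectors in the separable space $L^2(|\sigma|;\ell^2)$. By (F2), $g$ is operator Lipschitz.

*(d) ⇒ (a).* Apply (F1) on compact subsets of $\{f=g\}$. This shows that $\check f$ is a local Schur multiplier.

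*(d) ⇒ (e).* Operator Lipschitz functions belong locally to $B^1_{1,1}$ ([P1]; see also [AP1]). Multiply $g$ by a smooth cutoff equal to $1$ on a large interval.

*(e) ⇒ (a).* Peller's trace-class criterion [P2, Chapter 6] says that for $g\in B^1_{1,1}(\mathbb R)$, the commutator of $M_g$ with the Hilbert transform is trace class on $L^2(\mathbb R)$. Its kernel is a constant multiple of $\check g$. Hence $\check g=a\cdot b$ Lebesgue-a.e., and so $\mu\times\mu$-a.e. Since $\check f=\check g$ on $\{f=g\}^2$ and $\varepsilon$ is arbitrary, $\check f$ is a local Schur multiplier. ∎

## 5. Proof of Corollary 5

Consider the Takagi-type function
$$\tau(x)=\sum_{j\ge1}j^{-1}2^{-j}\operatorname{dist}(2^jx,\mathbb Z),\qquad x\in[0,1].$$
Its derivative is a Rademacher series converging in $L^2$, so $\tau$ is absolutely continuous.

*Step 1: $\tau$ is not operator Lipschitz on any compact $E$ with $|E|>0$.* On a dyadic interval of length $2^{-k}$, parametrised by $t\in[0,1]$, the function $\tau$ is an affine function plus $k^{-1}2^{-k}R_k(t)$, where
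$$R_k(t)=\sum_{i\ge0}\frac{k}{k+i}\,2^{-i}\operatorname{dist}(2^it,\mathbb Z).$$
The $R_k$ are equicontinuous, with $R_k(0)=R_k(1)=0$ and $R_k(\frac12)=\frac12$. Choose $\eta\in(0,\frac18)$, independent of $k$, such that $R_k\le\frac1{10}$ on $[0,\eta]\cup[1-\eta,1]$ and $R_k\ge\frac4{10}$ on $[\frac12,\frac12+\eta]$.

No affine function is within $\frac1{10}$ of $R_k$ at a point of each of these three intervals. Hence none is within $\frac1{10}$ of $R_k$ outside a set of measure less than $\eta$.

Let $\mu$ be Lebesgue measure on $E$, and let $\delta=\eta/3$. At each density point $x$ of $E$ it follows that $\beta_\delta(x,2^{-k})\ge1/(10k)$ for all large $k$. Thus (b) fails, and Theorem 4 with (F1) proves the claim.

*Step 2: category.* Let $\mathcal F_n$ be the set of $f\in C^1[0,1]$ that are commutator Lipschitz with constant $n$ on some compact $K$ with $|K|\ge1/n$.

This set is closed. Suppose $f_j\to f$, with corresponding sets $K_j$. Pass to a subsequence along which $K_j\to K$ in the Hausdorff metric, so that $|K|\ge1/n$. Every self-adjoint $A$ with spectrum in $K$ is a norm limit of self-adjoint $A_j$ with spectra in $K_j$. Then $f_j(A_j)\to f(A)$, and the commutator inequality passes to the limit.

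Suppose that $\mathcal F_n$ has interior. Then it contains a ball centred at a polynomial. Subtracting the polynomial and rescaling, we find that every $g\in C^1[0,1]$ is operator Lipschitz on a compact set of measure at least $1/n$.

By the Lusin–Whitney theorem, the absolutely continuous function $\tau$ agrees with some $g\in C^1[0,1]$ outside a set of measure less than $1/(2n)$. Then $\tau$ is operator Lipschitz on a compact set of positive measure, contradicting Step 1. So each $\mathcal F_n$ is nowhere dense. ∎

## 6. Remarks

**A correction.** Corollary 6.4 in the arXiv version of [STT] asserts that $\check f$ is a local Schur multiplier only if $f$ is operator Lipschitz on a neighbourhood of almost every point. This is false. The proof of Theorem 6.3 there passes from compact sets to intervals without justification.

For a counterexample, let $f(x)=\sum2^{-n}|x-q_n|$ on $(0,1)$, where $(q_n)$ enumerates the rationals in $(0,1)$. Being convex, $f$ has a second-order Taylor expansion almost everywhere, so (b) holds for Lebesgue measure. But $f$ is not differentiable at any $q_n$, so it is operator Lipschitz on no interval [AP1]. Neither statement from [STT] is used above.

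**Scope.** Theorems 1–3 need no geometric assumption on the measures. The explicit criteria of Theorem 4 are proved only under (D), and $d<2$ is used in Lemma 8. For other measures, including planar Lebesgue measure, the criterion obtained here is that of Theorem 3.

## References

[AP1] A. B. Aleksandrov, V. V. Peller, *Operator Lipschitz functions*, Russian Math. Surveys 71 (2016), 605–702; arXiv:1611.01593.

[AP2] A. B. Aleksandrov, V. V. Peller, *Estimates of operator moduli of continuity*, J. Funct. Anal. 261 (2011); arXiv:1104.3553.

[D] E. M. Dyn'kin, *The pseudoanalytic extension*, J. Anal. Math. 60 (1993).

[P1] V. V. Peller, *Hankel operators in the theory of perturbations of unitary and selfadjoint operators*, Funktsional. Anal. i Prilozhen. 19 (1985), no. 2, 37–51.

[P2] V. V. Peller, *Hankel Operators and Their Applications*, Springer, 2003.

[RS] R. Rochberg, S. Semmes, *Nearly weakly orthonormal sequences, singular value estimates, and Calderón–Zygmund operators*, J. Funct. Anal. 86 (1989).

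[Sm] R. R. Smith, *Completely bounded module maps and the Haagerup tensor product*, J. Funct. Anal. 102 (1991).

[STT] V. S. Shulman, I. G. Todorov, L. Turowska, *Closable multipliers*, Integral Equations Operator Theory 69 (2011), 29–62; arXiv:1001.4638. Numbering follows the January 2010 arXiv version.

[STT2] V. S. Shulman, I. G. Todorov, L. Turowska, *Sets of multiplicity and closable multipliers on group algebras*, J. Funct. Anal. 268 (2015); arXiv:1401.2620. There, w\*-closable multipliers are called weak\*\* closable.

[StTT] N. M. Steen, I. G. Todorov, L. Turowska, *Local operator multipliers and positivity*, J. Funct. Anal. 267 (2014); arXiv:1206.3889.
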